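\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\G}{\mathsf{G}} \nc{\K}{\mathsf{K}} \nc{\Ll}{\mathsf{L}}
\nc{\A}{\mathsf{A}} \nc{\N}{\mathsf{N}} \nc{\Zz}{\mathsf{Z}}
\nc{\ggo}{\mathfrak{g}} \nc{\lgo}{\mathfrak{l}} \nc{\ngo}{\mathfrak{n}}
\nc{\kg}{\mathfrak{k}} \nc{\ag}{\mathfrak{a}}
\nc{\ve}{\mathcal{V}} \nc{\ho}{\mathcal{H}} \nc{\oca}{\mathcal{O}}
\nc{\la}{\langle} \nc{\ra}{\rangle}
\nc{\unm}{\tfrac12} \nc{\unc}{\tfrac14}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}}
\nc{\tr}{\operatorname{tr}} \nc{\ric}{\operatorname{ric}}
\nc{\divg}{\operatorname{div}} \nc{\Id}{\operatorname{Id}}
\nc{\Span}{\operatorname{span}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
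\newtheorem{teointro}{Theorem}
\renewcommand{\theteointro}{\Alph{teointro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Einstein manifolds with unimodular symmetry]{A short proof of the splitting theorem for Einstein manifolds with unimodular symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of B\"ohm and Lafuente: a negative Einstein manifold on which a connected unimodular Lie group acts properly and cocompactly by isometries is the Riemannian product of a compact Einstein manifold and a symmetric space of non-compact type. The tools are Bochner's formulas, the Riccati equation and the convexity of one explicit function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a connected, complete Einstein manifold with negative Einstein constant. If $M$ is compact, it carries no non-zero Killing field \cite{Boc46}. Multiplying a compact example by a suitably scaled symmetric space of non-compact type produces one on which a unimodular group acts with compact orbit space. B\"ohm and Lafuente \cite{BL25} showed that this is the only way in which such an action can arise. The purpose of this article is to give an elementary proof of their result.

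\begin{teointro}[B\"ohm--Lafuente]\label{thm_main}
Suppose that a connected unimodular Lie group $\Ll$ acts effectively, properly and isometrically on a connected, complete Einstein manifold $(M^n,g)$ of negative scalar curvature, and that $\Ll\backslash M$ is compact. Then $\Ll$ is semisimple, and $M$ is equivariantly isometric to a Riemannian product $B\times \Ll/\K$ of a compact Einstein manifold $B$ and a symmetric space $\Ll/\K$ of non-compact type.
\end{teointro}

No assumption is made on the orbit types, and either factor may be a point. Effectiveness is only a normalisation, left implicit in the statement in \cite{BL25}. The kernel of a proper action is compact, and dividing by it preserves the other hypotheses.

For transitive actions, semisimplicity is due to Dotti \cite{Dot88}, and the remaining assertion is a case of the Alekseevskii conjecture, settled in \cite{BL23}. The proof of Theorem~\ref{thm_main} in \cite{BL25} starts from the main structure theorems and curvature estimates of \cite{BL23}, which rely on geometric invariant theory and on solving an auxiliary elliptic equation. To these it adds an argument on the frame bundle, the theory of polar actions and a study of the isotropy representation. Recently, Martinez Wagner \cite{MW26} obtained a splitting theorem without the unimodularity assumption, as conjectured in \cite{BL25}. He reduces to free actions of solvable groups, and then builds further on the structure theory of \cite{BL23}.

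The proof given here uses no result from these papers. Its prerequisites are textbook Riemannian geometry and the Iwasawa decomposition, and singular orbits never need separate treatment. It does not cover the non-unimodular case of \cite{MW26}.

Let us describe the argument, with $\ric_g=-g$. To a nilpotent algebra $\ngo$ of Killing fields without zeros, graded by a positive derivation $D$, we attach a weighted logarithmic volume $f$ of its orbits. A pointwise computation gives
\[
   \Delta f\geq \tau:=\tr D .
\]
If $\ngo$ is an abelian ideal of the Lie algebra of $\Ll$, then $\nabla f$ is $\Ll$-invariant, and this inequality contradicts the divergence theorem. Hence $\Ll$ is semisimple.

Next we take for $\ngo$ the nilpotent part of an Iwasawa decomposition $\Ll=\K\A\N$. The Riccati equation along a shortest geodesic shows that $f$ grows at rate at most $\sqrt\tau$. A second use of the divergence theorem turns both estimates into equalities, and Bochner's formula then shows that $f$ is convex. It is helpful to keep in mind that on a symmetric space $f$ is a multiple of a Busemann function, and $e^{-f}$ is the Poisson kernel.

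As for the Poisson kernel, the average of $e^{-f}$ over $\K$ turns out to be constant. Differentiating this identity twice shows that the tangent spaces of the $\Ll$-orbits form a parallel distribution. The average of $e^{f}$ is strictly convex and proper on each orbit, so $\K$ has a fixed point, and the splitting follows.

Several of these ideas have earlier sources. The function $f$ is the logarithm of the weighted volume density of \cite{BL18,BL23,BL25}, written out in the two cases we need. The bound on $\Delta f$ is the corresponding case of the estimate in \cite[\S4]{BL25}, which goes back to Lauret \cite{Lau10}; for abelian groups compare \cite{Ron98}. Our derivation $D$ is the one familiar from Einstein solvmanifolds \cite{Heb98}. The rigidity statement for $f$ (Proposition~\ref{prop_rigid}) is close to results of \cite[\S\S8--9]{BL23}, though proved differently, and the use of all conjugates of $\ngo$ at once is taken from \cite{BL25}. Playing a growth bound against a Laplacian bound is in the spirit of \cite{CG71} and of volume entropy rigidity \cite{LW10,Liu11}. The fixed point is found as in the barycentre method \cite{BCG95}. What we believe to be new is the route through the growth estimate (Lemma~\ref{lem_growth}), and the passage from convexity to the splitting in \S\S\ref{sec_orbits}--\ref{sec_split}.

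Section~\ref{sec_killing} collects facts on Killing fields, and \S\ref{sec_vol} introduces $f$. Semisimplicity is proved in \S\ref{sec_unimod}, convexity in \S\ref{sec_ss}, and the splitting in \S\S\ref{sec_orbits}--\ref{sec_split}. Two appendices contain standard material, with proofs: a divergence theorem (Appendix~\ref{app_div}) and three facts on semisimple groups (Appendix~\ref{app_ss}).

We write $\nabla^2u$ for the Hessian of a function and $\Delta u=\tr\nabla^2u$. Points of $M$ are denoted by $p,q$, and group elements by $x,y,k$.

\section{Killing fields of a cocompact action}\label{sec_killing}

From now on $M$ and $\Ll$ are as in Theorem~\ref{thm_main}, and $g=\la\cdot,\cdot\ra$ is scaled so that $\ric_g=-g$. We identify each $U\in\lgo$ with the Killing field it generates. This reverses the sign of the bracket, which will never matter. For $x\in\Ll$ we have $x_*U=\Ad(x)U$. For a subspace $\mathfrak s\subset\lgo$ we put $\mathfrak s\cdot p:=\{U_p:U\in\mathfrak s\}$.

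For Killing fields $U,V,W$, the endomorphism $\nabla U$ is skew-symmetric, and the Koszul formula reads \cite[7.27]{Bes87}
\begin{equation}\label{eqn_koszul}
  2\la\nabla_UV,W\ra=\la[U,V],W\ra+\la[U,W],V\ra+\la[V,W],U\ra .
\end{equation}
Bochner's formulas for a Killing field $U$ and a smooth function $u$ are
\begin{align}
  \unm\Delta\Vert U\Vert^2&=\Vert\nabla U\Vert^2+\Vert U\Vert^2, \label{eqn_bochnerU}\\
  \unm\Delta\Vert\nabla u\Vert^2&=\Vert\nabla^2u\Vert^2+\la\nabla u,\nabla\Delta u\ra-\Vert\nabla u\Vert^2. \label{eqn_bochneru}
\end{align}

\begin{lemma}\label{lem_nozeros}
The Lie algebra $\lgo$ has trivial centre and no compact simple ideal. If $0\neq U\in\lgo$ and $\ad U$ is nilpotent, then $U$ has no zeros on $M$.
\end{lemma}

\begin{proof}
The centre, and any compact simple ideal, carries an $\Ad(\Ll)$-invariant inner product. For an orthonormal basis $\{U_i\}$, the function $\sum_i\Vert U_i\Vert^2$ is $\Ll$-invariant, so it attains a maximum. By \eqref{eqn_bochnerU} this maximum is zero. As the action is effective, the first claim follows.

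If $U_p=0$, then $U$ lies in the Lie algebra of the isotropy group $\Ll_p$, which is compact. Thus $\ad U$ is skew-symmetric for some inner product on $\lgo$. If it is also nilpotent, it vanishes. Then $U$ is central, so $U=0$.
\end{proof}

\section{Weighted volumes of nilpotent orbits}\label{sec_vol}

In this section we define the function on which the whole proof is based, and establish its two local properties (Proposition~\ref{prop_f}).

Let $0\neq\ngo\subset\lgo$ be a subalgebra whose non-zero elements have no zeros on $M$. Let $D$ be a derivation of $\ngo$ admitting a basis of eigenvectors $E_1,\dots,E_m$, with eigenvalues
\[
   w_1\geq\dots\geq w_m>0 .
\]
Since eigenvalues add under the bracket, each $\ngo_j:=\Span\{E_1,\dots,E_j\}$ is an ideal of $\ngo$. With $w_{m+1}:=0$, we define smooth functions on $M$ by
\begin{equation}\label{eqn_deff}
   v_j:=\Vert E_1\wedge\dots\wedge E_j\Vert>0,\qquad
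   f:=\sum_{j=1}^m(w_j-w_{j+1})\log v_j .
\end{equation}
If $x\in\Ll$ normalises $\ngo_j$, then $x_*E_a=\Ad(x)E_a$ gives
\begin{equation}\label{eqn_vj}
   v_j(x\cdot p)=\big|\det\Ad(x)|_{\ngo_j}\big|^{-1}\,v_j(p).
\end{equation}

Given $p\in M$, the Gram--Schmidt process yields a basis $U_1,\dots,U_m$ of $\ngo$ which is orthonormal at $p$ and satisfies $U_j\in\ngo_j$. We define a symmetric bilinear form on $T_pM$ by
\[
   \beta(Y,Y):=\sum_{a=1}^m w_a\,\la U_a,Y\ra_p^2 .
\]
It is positive semi-definite, its kernel is $(\ngo\cdot p)^\perp$, and $\Vert\beta\Vert^2=\tr D^2$.

\begin{proposition}\label{prop_f}
The function $f$ has the following properties.
\begin{enumerate}[(i)]
\item If $u$ is a smooth function on an open set, with $Uu=0$ for all $U\in\ngo$, then $\la\nabla f,\nabla u\ra=\la\beta,\nabla^2u\ra$ on that set.
\item $\Delta f\geq\tr D$.
\end{enumerate}
\end{proposition}

\begin{proof}
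Fix $p$, and let $U_1,\dots,U_m$ be as above. Up to an additive constant, $\log v_j$ equals $\unm\log\det Q$, where $Q=(\la U_a,U_b\ra)_{a,b\leq j}$. We have $Q(p)=\Id$ and $\nabla Q_{ab}=-\nabla_{U_a}U_b-\nabla_{U_b}U_a$. Hence, at $p$,
\begin{equation}\label{eqn_logv}
  \nabla\log v_j=-\sum_{a\leq j}\nabla_{U_a}U_a,\qquad
  \Delta\log v_j=\unm\sum_{a\leq j}\Delta Q_{aa}-\unm\sum_{a,b\leq j}\Vert\nabla Q_{ab}\Vert^2 .
\end{equation}
The first formula gives $\nabla f=-\sum_a w_a\nabla_{U_a}U_a$ at $p$. This proves (i), because $\nabla^2u(U_a,U_a)=-\la\nabla_{U_a}U_a,\nabla u\ra$ when $U_au=0$.

For (ii), set $\mu_{ab}^c:=\la[U_a,U_b],U_c\ra_p$. The bracket $[U_a,U_b]$ lies in the sum of the eigenspaces of $D$ with eigenvalue at least $w_a+w_b$. That sum is spanned by the $U_c$ with $w_c\geq w_a+w_b$. Therefore
\begin{equation}\label{eqn_mu}
   \mu_{ab}^c\neq0\quad\Longrightarrow\quad w_c\geq w_a+w_b,\ \text{ and in particular }\ c<\min\{a,b\}.
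\end{equation}
Extend $e_a:=(U_a)_p$ to an orthonormal basis $e_1,\dots,e_n$ of $T_pM$, and put $\Gamma_{sat}:=\la\nabla_{e_s}U_a,e_t\ra=-\Gamma_{tas}$. By \eqref{eqn_bochnerU} and \eqref{eqn_logv},
\[
   \Delta\log v_j-j=\sum_{a\leq j}\ \sum_{s,t}\Gamma_{sat}^2-\unm\sum_{a,s\leq j}\ \sum_t(\Gamma_{sat}+\Gamma_{ast})^2 .
\]
For $s,a,t\leq m$, formula \eqref{eqn_koszul} says that $2\Gamma_{sat}=\mu_{sa}^t+\mu_{st}^a+\mu_{at}^s$. By \eqref{eqn_mu}, at most one of these three summands is non-zero. We now sort the terms into three groups.
\begin{itemize}
\item \emph{Exactly one of $s,t$ exceeds $j$.} For $a,s\leq j<t$ we have $\Gamma_{sat}=\Gamma_{ast}$, since $\ngo_j$ is a subalgebra. These terms therefore cancel between the two sums.
\item \emph{Both $s,t\leq j$.} Here $\Gamma_{sat}+\Gamma_{ast}=\mu_{st}^a+\mu_{at}^s$. These terms contribute $(\tfrac34-1)\sum_{a,b,c\leq j}(\mu_{ab}^c)^2$.
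\item \emph{Both $s,t>j$.} These occur only in the first sum. We discard them unless $s,t\leq m$, in which case $2\Gamma_{sat}=\mu_{st}^a$ by \eqref{eqn_mu}.
\end{itemize}
Altogether,
\[
   \Delta\log v_j\geq j+\unc\sum_{c\leq j<a,b}(\mu_{ab}^c)^2-\unc\sum_{a,b,c\leq j}(\mu_{ab}^c)^2 .
\]
Multiply by $w_j-w_{j+1}\geq0$ and sum over $j$. A triple with $c<a<b$ appears in the first sum for $c\leq j<a$, with total weight $w_c-w_a$. It appears in the second for $j\geq b$, with total weight $w_b$. Using \eqref{eqn_mu} once more, we conclude that
\[
   \Delta f\geq\tr D+\unc\sum_{a,b,c}(w_c-w_a-w_b)(\mu_{ab}^c)^2\geq\tr D. \qedhere
\]
\end{proof}

\section{Unimodular symmetry is semisimple}\label{sec_unimod}

We can already prove the first assertion of Theorem~\ref{thm_main}.

\begin{proposition}\label{prop_semisimple}
The group $\Ll$ is semisimple.
\end{proposition}

\begin{proof}
If not, $\lgo$ has an abelian ideal $\ngo$ of dimension $m>0$. Each $U\in\ngo$ satisfies $(\ad U)^2=0$. By Lemma~\ref{lem_nozeros} we may thus apply \S\ref{sec_vol} with $D=\Id$, so that $f=\log v_m$. By \eqref{eqn_vj}, each element of $\Ll$ changes $f$ by an additive constant. Hence $\nabla f$ is an $\Ll$-invariant vector field, and its divergence is at least $m$ by Proposition~\ref{prop_f}. Since $\Ll$ is unimodular, this contradicts the divergence theorem, Lemma~\ref{lem_div}.
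\end{proof}

\section{Convexity in the semisimple case}\label{sec_ss}

The aim of this section is to determine the Hessian of $f$ when $\ngo$ comes from an Iwasawa decomposition (Proposition~\ref{prop_rigid}).

We may assume that $\Ll$ is non-trivial. By Lemma~\ref{lem_nozeros} and Proposition~\ref{prop_semisimple}, it is semisimple without compact factors. Let $\Ll=\K\A\N$ be an Iwasawa decomposition, and let $\Zz\leq\K$ be the centre of $\Ll$, which for now may be infinite. The closed subgroup
\[
   \G:=\Zz\A\N
\]
acts properly on $M$. It also acts cocompactly, because $\Ll=\G\K$ and $\K/\Zz$ is compact (see Appendix~\ref{app_ss}).

Choose a basis $E_1,\dots,E_m$ of $\ngo$ consisting of root vectors, with restricted roots $\alpha_1,\dots,\alpha_m$. By Lemma~\ref{lem_H} there is $H\in\ag$ such that the numbers $w_i:=\alpha_i(H)$ are positive and
\begin{equation}\label{eqn_H}
   \sum_i w_i\,\alpha_i=\sum_i\alpha_i .
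\end{equation}
We order the basis so that the $w_i$ are non-increasing. The elements of $\ngo$ are $\ad$-nilpotent, so by Lemma~\ref{lem_nozeros} we may apply \S\ref{sec_vol} with $D=\ad H|_\ngo$. From now on, $f$ and $\beta$ refer to this choice.

The identity \eqref{eqn_H} has two consequences. First, evaluating it at $H$ gives
\begin{equation}\label{eqn_tau}
   \tau:=\tr D=\tr D^2=\Vert\beta\Vert^2 .
\end{equation}
Second, $f$ transforms by the modular function $\delta(x):=|\det\Ad(x)|_\ggo|$ of $\G$:
\begin{equation}\label{eqn_equiv}
   f(x\cdot p)=f(p)-\log\delta(x),\qquad x\in\G .
\end{equation}
Indeed, $\Zz\N$ acts unipotently on $\ggo$ and on each $\ngo_j$, so by \eqref{eqn_vj} it preserves $f$, and $\delta=1$ on it. For $x=\exp A$ with $A\in\ag$, formula \eqref{eqn_vj} shows that $f(p)-f(x\cdot p)=\sum_i w_i\alpha_i(A)$, while $\log\delta(x)=\sum_i\alpha_i(A)$. It follows from \eqref{eqn_equiv} that $\nabla f$ is $\G$-invariant, and hence bounded.

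\begin{proposition}\label{prop_rigid}
We have $\Delta f=\Vert\nabla f\Vert^2=\tau$ and $\nabla^2f=\beta$. In particular, $f$ is convex and $e^{-f}$ is harmonic.
\end{proposition}

We know that $\Delta f\geq\tau$. The estimate in the opposite direction is the following.

\begin{lemma}\label{lem_growth}
There is a constant $C$ such that $f(q)-f(p)\leq\sqrt\tau\,d(p,q)+C$ for all $p,q\in M$.
\end{lemma}

\begin{proof}
Let $r$ be the distance function to the closed submanifold $\N\cdot p$. Let $\gamma:[0,T]\to M$ be a shortest unit speed geodesic from $\N\cdot p$ to $q$. Then $T\leq d(p,q)$ and $f(\gamma(0))=f(p)$. As $\nabla f$ is bounded, we may assume $T>2$.

The function $r$ is $\N$-invariant. Near $\gamma((0,T))$ it is smooth with $\Vert\nabla r\Vert=1$, and $\nabla r=\gamma'$ along $\gamma$. By \eqref{eqn_bochneru}, the function $h:=(\Delta r)\circ\gamma$ satisfies the Riccati equation
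\begin{equation}\label{eqn_riccati}
   h'=1-\Vert\nabla^2r\Vert^2\leq1-h^2/n\qquad\text{on }(0,T).
\end{equation}
This implies $|h|\leq2n$ on $[1,T-1]$. Indeed, $(1/h)'\geq1/(2n)$ wherever $|h|\geq2n$. So if $h(t)>2n$, then $h$ would blow up in $(t-1,t)$, and if $h(t)<-2n$, it would blow up in $(t,t+1)$.

By Proposition~\ref{prop_f}(i), \eqref{eqn_tau} and \eqref{eqn_riccati},
\[
   (f\circ\gamma)'=\la\beta,\nabla^2r\ra\leq\sqrt\tau\,\Vert\nabla^2r\Vert
   \leq\tfrac{\sqrt\tau}{2}\big(1+\Vert\nabla^2r\Vert^2\big)=\sqrt\tau\,\big(1-\unm h'\big).
\]
Integrating over $[1,T-1]$, and using the gradient bound on the two remaining intervals, we obtain
\[
   f(q)-f(p)\leq\sqrt\tau\,T+2n\sqrt\tau+2\sup\Vert\nabla f\Vert. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_rigid}]
By Lemma~\ref{lem_growth}, the function
\[
   \hat f(p):=\inf_{q\in M}\big(f(q)+\sqrt\tau\,d(p,q)\big)
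\]
is finite. It is $\sqrt\tau$-Lipschitz, and it satisfies \eqref{eqn_equiv} because $f$ does. Thus the locally Lipschitz vector field $X:=e^{f-2\hat f}\,\nabla f$ satisfies $X_{x\cdot p}=\delta(x)\,x_*X_p$ for all $x\in\G$. Almost everywhere we have
\begin{align*}
   \divg X&=e^{f-2\hat f}\Big(\Delta f+\Vert\nabla f\Vert^2-2\la\nabla\hat f,\nabla f\ra\Big)\\
   &=e^{f-2\hat f}\Big((\Delta f-\tau)+(\tau-\Vert\nabla\hat f\Vert^2)+\Vert\nabla f-\nabla\hat f\Vert^2\Big).
\end{align*}
The three terms in the last line are non-negative, so by Lemma~\ref{lem_div} they vanish almost everywhere. Since $f$ is smooth, $\Delta f=\Vert\nabla f\Vert^2=\tau$ on all of $M$.

Now \eqref{eqn_bochneru} gives $\Vert\nabla^2f\Vert^2=\tau$, and Proposition~\ref{prop_f}(i) with $u=f$ gives $\la\beta,\nabla^2f\ra=\tau$. Together with \eqref{eqn_tau}, this yields $\Vert\nabla^2f-\beta\Vert^2=\tau-2\tau+\tau=0$.
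\end{proof}

\section{The geometry of the orbits}\label{sec_orbits}

Set $\ve_p:=\lgo\cdot p$ and $\ho_p:=\ve_p^\perp$. In this section we show that these spaces are parallel, and then that $\K$ has a fixed point.

\begin{proposition}\label{prop_parallel}
The spaces $\ve_p$ and $\ho_p$ have constant dimension and form parallel distributions. In particular, the $\Ll$-orbits are totally geodesic.
\end{proposition}

For $k\in\K$ put $f_k(p):=f(k\cdot p)$. As $f$ is $\Zz$-invariant, $f_k$ depends only on the class of $k$ in the compact group $\K/\Zz$. All integrals below are taken over this group, with respect to its Haar measure $dk$. By Proposition~\ref{prop_rigid}, the Hessian $\nabla^2f_k$ is positive semi-definite, and its kernel at $p$ is the orthogonal complement of $(\Ad(k^{-1})\ngo)\cdot p$.

\begin{lemma}\label{lem_average}
For all $p\in M$ and $Y\in T_pM$ we have
\begin{align}
   \int e^{-f_k}\,df_k(Y)\,dk&=0, \label{eqn_first}\\
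   \int e^{-f_k}\,df_k(Y)^2\,dk&=\int e^{-f_k}\,\nabla^2f_k(Y,Y)\,dk. \label{eqn_second}
\end{align}
Moreover,
\begin{equation}\label{eqn_hor}
   Y\in\ho_p\iff\nabla^2f_k(Y,Y)=0\ \text{ for all }k\iff df_k(Y)=0\ \text{ for all }k.
\end{equation}
\end{lemma}

\begin{proof}
Consider $\Phi:=\int e^{-f_k}\,dk$. By \eqref{eqn_equiv}, Lemma~\ref{lem_HC} applies to $\psi(y):=e^{-f(y\cdot p)}$ and shows that $\Phi$ is $\Ll$-invariant. Hence $\Phi$ attains a maximum. It is harmonic by Proposition~\ref{prop_rigid}, and therefore constant. The equations $d\Phi=0$ and $\nabla^2\Phi=0$ are \eqref{eqn_first} and \eqref{eqn_second}.

The first equivalence in \eqref{eqn_hor} holds because the subspaces $\Ad(k^{-1})\ngo$ span $\lgo$ (Lemma~\ref{lem_span}). The second follows from \eqref{eqn_second}, whose integrands are continuous and non-negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_parallel}]
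Let $Y$ be a parallel vector field along a smooth curve $\sigma:[0,1]\to M$, and put $\eta(t):=\int df_k(Y(t))^2\,dk$. The Cauchy--Schwarz inequality for the semi-definite forms $\nabla^2f_k$ gives
\[
   \eta'=2\int df_k(Y)\,\nabla^2f_k(\sigma',Y)\,dk
   \leq\eta+\int\nabla^2f_k(\sigma',\sigma')\,\nabla^2f_k(Y,Y)\,dk .
\]
By compactness, $f_k$ and $\nabla^2f_k(\sigma',\sigma')$ are bounded along $\sigma$, uniformly in $k$. Thus \eqref{eqn_second} yields $\eta'\leq C\eta$ for some constant $C$, and $\eta(0)=0$ implies $\eta\equiv0$. By \eqref{eqn_hor}, parallel transport maps $\ho_{\sigma(0)}$ into $\ho_{\sigma(1)}$. The same holds for the reversed curve, and the proposition follows.
\end{proof}

\begin{proposition}\label{prop_fixed}
On each $\Ll$-orbit $\oca$, the function $F:=\int e^{f_k}\,dk$ attains its minimum at exactly one point $o$. The isotropy group at $o$ is $\K$, and $\oca\simeq\Ll/\K$ is a symmetric space of non-compact type.
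\end{proposition}

\begin{proof}
The orbit $\oca$ is connected, complete and totally geodesic. Fix $p\in\oca$, and let $Y\in\ve_p$ be a unit vector. By \eqref{eqn_hor} the numbers $df_k(Y)$ are not all zero, so by \eqref{eqn_first} some of them are positive. Convexity of $f_k$ gives, for $t\geq0$,
\[
   F(\exp_p tY)\geq\int e^{f_k(p)+t\,df_k(Y)}\,dk\geq t\int e^{f_k(p)}\max\{df_k(Y),0\}\,dk .
\]
The last integral is a positive continuous function of $Y$ on the unit sphere of $\ve_p$. Hence $F|_\oca$ is proper and attains its minimum. By \eqref{eqn_hor}, the Hessian $\nabla^2F=\int e^{f_k}(\nabla^2f_k+df_k\otimes df_k)\,dk$ is positive definite on $\ve$. So $F$ is strictly convex along the geodesics of $\oca$, and the minimum point $o$ is unique.

Since $F$ is $\K$-invariant, $\K$ is contained in the compact group $\Ll_o$. Thus $\K$ is compact, hence a maximal compact subgroup of $\Ll$ (Appendix~\ref{app_ss}), and $\Ll_o=\K$. Finally, every $\Ll$-invariant metric on $\Ll/\K$ is symmetric \cite[Ch.~IV, Prop.~3.4]{Hel78}, and it is of non-compact type because $\Ll$ has no compact factors.
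\end{proof}

\section{The global splitting}\label{sec_split}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_semisimple}, $\Ll$ is semisimple. Let $\oca$ and $o$ be as in Proposition~\ref{prop_fixed}, and give $\Ll/\K$ the metric of $\oca$. Let $B$ be the leaf through $o$ of the parallel distribution $\ho$. With the induced metric, $B$ is connected and complete.

Each $U\in\lgo$ is a section of the parallel distribution $\ve$. Hence $\la\nabla_YU,W\ra=-\la\nabla_WU,Y\ra=0$ for all $Y\in\ho$ and all $W$, so that $U$ is parallel along $B$. In particular, $\Vert U\Vert$ is constant on $B$. It follows that the connected group $\K$ fixes $B$ pointwise, and that
\[
   \Psi:B\times\Ll/\K\to M,\qquad(q,x\K)\mapsto x\cdot q,
\]
is well defined and $\Ll$-equivariant. Its differential at $(q,e\K)$ sends $(Y,U_o)$ to $Y+U_q$, and is therefore a linear isometry onto $\ho_q\oplus\ve_q=T_qM$. Thus $\Psi$ is a local isometry. Its domain is complete, so it is a covering map.

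Suppose that $x\cdot q=o$ with $q\in B$. Then $q\in\oca$. By \eqref{eqn_hor}, $F$ is constant on $B$, so $F(q)=F(o)$. Proposition~\ref{prop_fixed} now gives $q=o$ and $x\in\K$. The covering therefore has one sheet, and $\Psi$ is an isometry. Lastly, $B$ is homeomorphic to $\Ll\backslash M$, hence compact, and it is Einstein as a factor of an Einstein product.
\end{proof}

\appendix

\section{A divergence theorem for cocompact actions}\label{app_div}

Let $\G$ be a Lie group, not necessarily connected, acting properly, isometrically and cocompactly on $M$. Let $dx$ be a left Haar measure, and let $\delta(x)=|\det\Ad(x)|_\ggo|$. Recall that inversion takes $dx$ to $\delta(x)\,dx$, and that $\delta\equiv1$ exactly when $\G$ is unimodular.

\begin{lemma}\label{lem_div}
Let $X$ be a locally Lipschitz vector field on $M$ with $X_{x\cdot p}=\delta(x)\,x_*X_p$ for all $x\in\G$ and $p\in M$. If $\divg X\geq0$ almost everywhere, then $\divg X=0$ almost everywhere.
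\end{lemma}

\begin{proof}
Choose a smooth, compactly supported function $\chi\geq0$ which is positive somewhere on each orbit. The function $p\mapsto\int_\G\chi(x^{-1}\cdot p)\,dx$ is smooth, positive and $\G$-invariant. Dividing $\chi$ by it, we may assume that
\[
   \int_\G\chi(x^{-1}\cdot p)\,dx=\int_\G\delta(x)\,\chi(x\cdot p)\,dx=1\qquad\text{for all }p\in M.
\]
We insert the first identity, substitute $p=x\cdot q$, and then use the derivative of the second:
\begin{align*}
   \int_MX\chi&=\int_\G\int_M\chi(x^{-1}\cdot p)\,X_p\chi\;dp\,dx\\
   &=\int_M\chi(q)\int_\G\delta(x)\,X_q(\chi\circ x)\;dx\,dq=0 .
\end{align*}
By properness, all integrands have compact support. Consequently $\int_M\chi\divg X=-\int_MX\chi=0$, and $\divg X$ vanishes almost everywhere on $\{\chi>0\}$. Countably many translates of this open set cover $M$, and $(\divg X)\circ x=\delta(x)\divg X$.
\end{proof}

\section{Three facts on semisimple Lie groups}\label{app_ss}

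Let $\Ll$ be a connected semisimple Lie group without compact factors, with centre $\Zz$. Let $\lgo=\kg\oplus\ag\oplus\ngo$ be an Iwasawa decomposition, and let $\K,\A,\N$ be the corresponding connected subgroups. We use the following facts from \cite[Thms.~6.31 and 6.46]{Kna02}. Multiplication $\K\times\A\times\N\to\Ll$ is a diffeomorphism. The group $\K$ contains $\Zz$, and $\K/\Zz$ is compact. If $\K$ is compact, then it is a maximal compact subgroup of $\Ll$.

As in \S\ref{sec_ss}, let $\G=\Zz\A\N$, with modular function $\delta$. Let $\alpha_1,\dots,\alpha_m$ be the positive restricted roots, listed with multiplicity.

\begin{lemma}\label{lem_H}
There is $H\in\ag$ with $\sum_i\alpha_i(H)\,\alpha_i=\sum_i\alpha_i$ and $\alpha_i(H)>0$ for all $i$.
\end{lemma}

\begin{proof}
The form $\sum_i\alpha_i\otimes\alpha_i$ is half the Killing form on $\ag$, so it is an inner product invariant under the Weyl group. Let $H$ be the vector dual to $\sum_i\alpha_i$. This gives the identity. For a simple root $\alpha$ we have $\alpha(H)=\sum_i\la\alpha,\alpha_i\ra$. The reflection in $\alpha$ permutes the positive roots not proportional to $\alpha$, preserving multiplicities, so their total contribution is zero. The remaining terms are positive. Hence $\alpha(H)>0$ for all simple roots, and so for all positive roots.
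\end{proof}

\begin{lemma}\label{lem_span}
The subspaces $\Ad(k^{-1})\ngo$, $k\in\K$, span $\lgo$.
\end{lemma}

\begin{proof}
Since $\Ll=\G\K$ and $\G$ normalises $\ngo$, these are all the conjugates of $\ngo$. Their span is therefore an ideal. It meets every simple factor of $\lgo$ non-trivially, as none of them is compact, so it equals $\lgo$.
\end{proof}

The last fact is a classical formula of Harish-Chandra; see \cite[Ch.~I, \S5]{Hel84}.

\begin{lemma}\label{lem_HC}
Let $\psi$ be a continuous function on $\Ll$ with $\psi(xy)=\delta(x)\psi(y)$ for all $x\in\G$ and $y\in\Ll$. Then $\int_{\K/\Zz}\psi(ky)\,dk$ does not depend on $y\in\Ll$.
\end{lemma}

\begin{proof}
As $\Ll$ is unimodular, $|\det\Ad(x)|_{\lgo/\ggo}|=\delta(x)^{-1}$ for $x\in\G$. Thus the functions $\psi$ as in the statement correspond, equivariantly under right translations, to the continuous densities on the compact manifold $\G\backslash\Ll\simeq\K/\Zz$. The function equal to $1$ on $\K$ gives a $\K$-invariant density, which we may take to be $dk$. The total mass of $\psi$ is then $\int_{\K/\Zz}\psi(k)\,dk$. Right translation by $y$ is a diffeomorphism of $\G\backslash\Ll$, so it preserves total mass.
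\end{proof}

\end{document}
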